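\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Recombination in the Triangular Lattice\\ with Any Number of Districts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
A recombination move merges two districts of a graph partition and splits their union into two connected districts. Cannon proved that on a triangular region of the triangular lattice, these moves connect the partitions into three simply connected districts whose sizes are within one vertex of prescribed values. She asked about more districts. We show that a tolerance of one vertex suffices for any number of districts. If the triangle has side length $n$ and every prescribed size is at least $3n$, then any two balanced partitions are joined by recombination moves during which no district is more than one vertex from its prescribed size. The number of districts may grow linearly with $n$. For four districts, we deduce that the recombination chain is irreducible on the entire space of balanced and nearly balanced partitions.

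\section{Introduction}

Recombination Markov chains~\cite{DDS} generate random districting plans, against which an enacted plan can be compared. The comparison presumes that the chain can reach the plans it is meant to sample. This is hard to verify when district sizes are tightly constrained.

\subsection{Balanced partitions and recombination}

Let $T$ be the triangular region of the triangular lattice with $n$ vertices on each side. Fix target sizes $m_1,\dots,m_k$ with sum $|T|=n(n+1)/2$. A \emph{partition} divides the vertices of $T$ into labeled \emph{districts} $P_1,\dots,P_k$, each inducing a connected subgraph. The \emph{level} of $P_i$ is $|P_i|-m_i$. Let $\Omega_d$ be the set of partitions whose levels all lie in $[-d,d]$. The partitions in $\Omega_0$ are \emph{balanced}, and the other partitions in $\Omega_1$ are \emph{nearly balanced}.

Two partitions differ by a \emph{recombination move} if they agree on all but two districts. The move is a \emph{flip} if only one vertex changes district. Two partitions are \emph{connected in $\Omega_d$} if a sequence of moves joins them without leaving $\Omega_d$. A chain that gives positive probability to every move within $\Omega_d$ is irreducible exactly when all of $\Omega_d$ is connected.

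\subsection{Results}

\begin{thm}\label{thm:main}
Let $k\ge2$ be arbitrary, and suppose $m_i\ge 3n$ for all $i$. All partitions in $\Omega_1$ that have at most one district of level $+1$ are connected in $\Omega_1$. In particular, any two balanced partitions are connected in $\Omega_1$.
\end{thm}

Thus a recombination chain with tolerance one, started at a balanced partition, is irreducible on a class that contains every balanced partition. For $k=3$ this class is all of $\Omega_1$. The same holds for $k=4$.

\begin{thm}\label{thm:four}
If $k=4$ and $m_i\ge3n$ for all $i$, then recombination Markov chains on $\Omega_1$ are irreducible.
\end{thm}

One additional vertex is also enough at every other tolerance.

\begin{cor}\label{cor:slack}
Let $k\ge2$ and $d\ge0$, and suppose $m_i\ge3n+d$ for all $i$. Any two partitions in $\Omega_d$ are connected in $\Omega_{d+1}$.
\end{cor}

\subsection{Related Work}

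{\bf Three districts:} Cannon~\cite{Cannon} proved irreducibility with tolerance one for three simply connected districts, assuming $n\ge5$ and $m_i\ge n$. As reported in~\cite[Section 1.2]{EJV}, Akitaya et al.\ later removed the size and simple connectivity assumptions from her theorem, and proved its analogue for rectangular grids. These results concern three districts.

\smallskip\noindent
{\bf More districts:} For a Hamiltonian graph with $N$ vertices and $k$ equal targets, Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKKST} proved irreducibility with tolerance $N/k$. They also gave Hamiltonian planar graphs on which a tolerance of about $N/(3k)$ is insufficient, for every $k\ge4$. Emre, Jerison, and Veomett~\cite{EJV} proved irreducibility on $T$, for $n\ge 5$, when all districts have exactly two vertices. They and Tucker-Foltz~\cite{TF} constructed exactly balanced partitions of related graphs that admit no nontrivial move.

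\smallskip\noindent
{\bf Techniques:} We follow~\cite{Cannon} in sweeping toward a ground state. Our Seal step is the reservoir argument from Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem; see~\cite{HT}. Our Leg step builds an $st$-numbering~\cite{LEC} by inserting vertices, much as cycles are extended in triangular grid graphs~\cite{GOW}. Moving one unassigned vertex among the districts generalizes the sliding puzzle of~\cite{Gourds}.

\subsection{Discussion and Next Steps}

Our districts are only required to be connected, which is the usual convention, and intermediate districts need not be simply connected. We do not determine whether all of $\Omega_1$ is connected for $k\ge5$. The proof uses the lower bound on the sizes, so that each district can complete two full layers of the sweep. It also relies on extremal choices and gives no polynomial bound on the number of moves. Treating small districts and bounding the diameter are natural next steps.

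\section{Proof Overview}

We lower one target by one. This leaves a spare vertex, the \emph{hole}. A district next to the hole may absorb it and release another vertex, and all levels stay in $\{-1,0,1\}$. We peel $T$ layer by layer, bringing the hole to the next vertex of the current layer and freezing that vertex in the district under construction.

The main step is the Transport Lemma, which says that the hole can be brought there. Supposing it cannot, we pin vertices to districts, one district at a time, and consider only configurations that respect the pins. Extremal choices ensure that the hole is never adjacent to both ends of certain pinned edges. Since a lattice vertex has only six neighbors, the hole then cannot be surrounded by pinned vertices. So another vertex can always be pinned, which is absurd.

This argument fails at a vertex of degree two. We therefore change one edge at two corners of $T$, and show that moves in the modified graph can be simulated in $T$ with no extra tolerance.

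\section{Preliminary Lemmas}

For $k=2$ one move joins any two partitions. So assume $k\ge3$, which forces $n\ge17$.

\subsection{Layers and ground states}

Write the vertices of $T$ as $(j,i)$, with $0\le j\le n-1$ and $1\le i\le n-j$. The edges join $(j,i)$ to $(j,i+1)$, $(j+1,i-1)$, and $(j+1,i)$. The \emph{layers} are the following paths, listed from top to bottom:
\begin{align*}
L_0&:\ (0,1),(1,1),(0,2),(0,3),\dots,(0,n),(1,n-1),\\
L_j&:\ (j+1,1),(j,2),(j,3),\dots,(j,n-j-1),(j+1,n-j-1)\qquad(1\le j\le n-5).
\end{align*}
Thus $|L_0|=n+2$ and $|L_j|=n-j$ for $j\ge1$. Deleting $L_0,\dots,L_{j-1}$ leaves a triangle of side $n-j$ with two corner vertices removed. Order $T$ layer by layer, with the few remaining vertices last. A \emph{ground state} is a partition into intervals of this order.

\begin{lem}\label{lem:ground}
If $m_i-d\ge3n-1$ for all $i$, then all ground states in $\Omega_d$ are connected in $\Omega_d$.
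\end{lem}
\begin{proof}
Consider any division of the order into intervals of length at least $3n-1$. Each interval consists of one or more consecutive layers, together with connected pieces adjacent to them, so it is connected. One move can therefore transpose two consecutive districts or shift the boundary between them. These moves let us balance the districts and then sort them.
\end{proof}

\subsection{Modified corners}

Let $v$ be one of the corners $(0,n)$ and $(n-1,1)$. Let $b,b'$ be its neighbors, and let $s$ be their other common neighbor. To \emph{modify} the corner, replace the edge $bb'$ by $vs$. The neighbors of $s$ are then, in cyclic order,
\[
w,\ b,\ v,\ b',\ w',\ x',\ x,
\]
and the first five lie on the boundary of $T$. We call $\{b,v,b'\}$ the \emph{rim}. Its vertices have degree three. We use this notation at both corners, and may exchange primed and unprimed letters.

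Fix a district $Z$, and put $\mu=m-\mathbf e_Z$, where $\mathbf e_i$ denotes a unit vector. A \emph{virtual partition} is a partition of the modified graph with size vector $\mu+\mathbf e_i$ for some $i$. District $i$ is its \emph{holder}. A corner is \emph{plain} if $v$ is in the same district as $b$ or $b'$. At a plain corner, the modification does not affect connectivity. Every corner of a partition in $\Omega_1$ is plain.

\begin{lem}[Corner Lemma]\label{lem:corner}
Suppose two virtual partitions with plain corners are joined by flips through virtual partitions. A modification may be undone along the way when its corner is plain. Then the two partitions are connected in $\Omega_1$.
\end{lem}
\begin{proof}
At a corner that is not plain, $b,v,b'$ are leaves of the districts $W,S,W'$ containing $w,s,w'$. If $W=W'$, we represent the corner in $T$ by giving $b$ to $S$ and $v,b'$ to $W$. This preserves all sizes. Otherwise we call $\{W,S,W'\}$ a \emph{triple}, and assign $(b,v,b')$ according to one of six \emph{options}:
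\[
(W,W,W'),\quad(W,W',W'),\quad(S,W',W'),\quad(S,S,W'),\quad(W,W,S),\quad(W,S,S).
\]
We name an option $(\alpha,\beta)$ by its \emph{creditor} $\alpha$, which gets two vertices, and its \emph{debtor} $\beta$, which gets none. It adds $\mathbf e_\alpha-\mathbf e_\beta$ to the levels. The \emph{background} $u$ of a triple is the level vector without this term. An option is \emph{admissible} if it gives a partition in $\Omega_1$.

\smallskip\noindent
\emph{Switching options.} Suppose $u$ has entries in $\{-1,0,1\}$ and $(u_W,u_S,u_{W'})\ne(1,0,1)$. We claim that all admissible options are connected in $\Omega_1$. Two options are one move apart if they have the same debtor, or the same creditor other than $S$. So are $(S,W)$ and $(W,S)$.

If some member $\alpha$ has $u_\alpha=-1$, then every admissible option can change its creditor to $\alpha$. If both options with creditor $\alpha$ are admissible, they are connected through the assignment of the whole rim to $\alpha$. If there is no such member, we may assume $u_W=0$. Then every admissible option leads to $(W,S)$, with $(W',W)$ passing through $(W',S)$ and $(S,W')$ through $(W,W')$. This proves the claim.

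We now follow the virtual flips, keeping the debtors distinct from each other and from $Z$. Index the triples by $1,2$, and consider a flip from the holder $i$ to district $j$.

\smallskip\noindent
\emph{The flip neither creates nor destroys a triple.} District $i$ has level at least $0$, so we can copy the flip unless $j$ has level $1$. In that case $j$ is a creditor, say $j=\alpha_1$. Let $\gamma$ be the third member of triple 1. If $\gamma$ has level at most $0$, first make it the creditor. If $\gamma=i$, make this change together with the flip, in one move.

Otherwise $\gamma=\alpha_2$, and neither $j$ nor $\gamma$ is $Z$ or a debtor. If $\beta_1\ne i$, switch triple 1 to $(\beta_1,j)$. If $\beta_1=i$, we first lower $\gamma$ and then make it the creditor of triple 1. To lower $\gamma$, make the third member of triple 2 its creditor if that member has level at most $0$. If not, that member is $j$, and we switch triple 2 to $(\beta_2,\gamma)$. Both switches are possible, because the background on the triple consists of one $1$ and two $0$'s.

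\smallskip\noindent
\emph{The flip creates a triple.} The current partition of $T$ already represents the result, with debtor $j$. If $j$ is $Z$ or the other debtor, the background is a difference of two unit vectors. We can then switch to an option whose debtor is neither of these districts.

\smallskip\noindent
\emph{The flip destroys a triple,} say triple 2. Its result is an option with debtor $i$. It suffices to reach either such option, since they differ by a flip of $v$ of the first kind. Suppose $\beta_2\ne i$. The background has entries in $\{-1,0,1\}$, has $u_i\ge0$, and has at most one other entry equal to $1$. So some option with debtor $i$ is admissible, and we can switch to it unless the background is $(1,0,1)$.

In the exceptional case $\{W,W'\}=\{i,\alpha_1\}$, and the current option is $(S,\alpha_1)$. The background of triple 1 is then $\mathbf e_i+\mathbf e_S-\mathbf e_Z-\mathbf e_{\alpha_1}$, so that triple can be switched. Let $\gamma$ be its third member. Switch it to $(\alpha_1,\gamma)$ if $\gamma\in\{i,S\}$, and to $(\gamma,\beta_1)$ otherwise. This removes the exception.
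\end{proof}

\section{The Transport Lemma}

\subsection{Stages of the sweep}

A \emph{stage} consists of a set $F$ of \emph{frozen} vertices and a \emph{root} $Q\subseteq F$ belonging to a district $R$. The set $F$ consists of $L_0,\dots,L_{j-1}$ and a proper subset of $L_j$, where $n-j\ge10$. There are three kinds of stage.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item We have $j=0$, and $F=Q$ is a nonempty top segment of $L_0$.
\item We have $j\ge1$, and $Q$ is a nonempty bottom segment of $L_j$. The rest of $F\cap L_j$ is a top segment, possibly empty.
\item The set $Q\cap L_{j-1}$ is a nonempty bottom segment, which is all of $L_0$ if $j=1$. The set $F\cap L_j$ is empty or is a subpath of $L_j$ that lies in $Q$ and contains the \emph{seed}. The seed is the top vertex of $L_j$ if $L_{j-1}\subseteq Q$. Otherwise it is the vertex of $L_j$ adjacent to both $L_{j-1}\cap Q$ and $L_{j-1}\setminus Q$.
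\end{enumerate}
The \emph{goals} are the unfrozen vertices next to a frozen vertex along the path $L_j$. If $F\cap L_j$ is empty, the seed is the only goal.

The corner $(n-1,1)$ is always modified. The corner $(0,n)$ is modified until $(0,n-2)$ is frozen. Let $G$ be the resulting graph with $F$ deleted. Degrees refer to $G$, and the words ``rim'' and ``$s$'' refer only to corners currently modified. A \emph{notch} is a goal of degree at most three. The following facts can be read off from the shape of the layers.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item Goals have degree at most four. The vertices of $G$ adjacent to $Q$ form a boundary path containing a goal. Consecutive vertices of this path have a common neighbor in $Q$.
\item If a frozen vertex has three consecutive neighbors in $G$, the first or third is a notch. The middle neighbor of a notch of degree three is not a goal.
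\item A vertex of $G$ adjacent to both $Q$ and $F\setminus Q$ is a goal, or is the only neighbor of a goal adjacent to $Q$.
\item Suppose $y$ has degree at most three and is not a rim vertex, a goal, or a neighbor of a goal of degree at most two. Up to reflection, one of the following holds.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $y$ has degree three, and shares a frozen neighbor with a boundary neighbor of degree at most three.
\item $y=(j+2,1)$, and the frozen top segment of $L_j$ ends at $(j+1,1)$ or $(j,2)$.
\item $y=(0,n)$, and the goal is $(0,n-1)$.
\end{enumerate}
\end{enumerate}

A \emph{state} divides all vertices of $G$ but one, the \emph{hole}, into connected districts of prescribed sizes. For connectivity and adjacency, $Q$ counts as one additional vertex of $R$, which cannot be released. All other districts have at least four vertices. Giving the hole to an adjacent district produces a \emph{filled state held by} that district. The holder may then release any non-cut vertex, which produces a state. Reachability refers to these two operations.

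\begin{lem}[Transport Lemma]\label{lem:transport}
From any state one can reach either a state whose hole is a goal, or a filled state held by $R$ in which $R$ contains a goal adjacent to $Q$.
\end{lem}

For the rest of this section, suppose the lemma fails for some initial state, and consider only states reachable from it. A goal in the holder must be a cut vertex of the holder. This has the following consequences.
\begin{itemize}
\item[(G)] The district of a goal of degree at most two is never the holder. If the holder contains a notch of degree three, it contains the two extreme neighbors of the notch and not the middle one. Hence neither such a middle neighbor nor any neighbor of a goal of degree at most two is ever the hole.
\end{itemize}

\subsection{Pinning vertices}

We successively \emph{pin} vertices of $G$ to districts. A state or filled state is \emph{compatible} if it respects all pins. Let $Y$ be the set of holes of compatible states. It contains no pinned vertex, and it can only shrink.

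One district $B$ is \emph{active}. Every other district is either unpinned or \emph{retired}, meaning completely pinned. The district $R$ is active or retired. The pinned part of $B$ is connected, where we include $Q$ if $B=R$. We maintain a compatible filled state held by $B$ in which $B$ has an unpinned vertex. Releasing a vertex of $B$ farthest from its pinned part shows that $Y\ne\emptyset$.

Some edges will be declared \emph{tight}. No vertex of $Y$ will be adjacent to both ends of a tight edge. One end may lie in $Q$, and then no vertex of $Y$ will be adjacent to both $Q$ and the other end. A \emph{tight neighbor} is a neighbor along a tight edge. A pinned vertex is \emph{exposed} if it has a neighbor in $Y$. Each step designates a newly pinned vertex as the \emph{tip}. There are three kinds of step.

\medskip\noindent
{\bf Seal.} The input is an unpinned vertex $q\notin Y$ that lies in $B$ in some compatible filled state held by $B$, and a \emph{back neighbor} of $q$ in the pinned part of $B$. Among such filled states, maximize the size of the component $K$ of $B-q$ containing the pinned part. Pin $K\cup\{q\}$, make $q$ the tip, and declare its edge to the back neighbor tight. We call $q$ a \emph{pivot} and the vertices of $K$ \emph{sealed}.

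Since $q\notin Y$, it is a cut vertex, so an unpinned vertex of $B$ remains. Maximality gives:
\begin{itemize}
\item[(S)] In every later compatible filled state held by this district, $q$ is its only vertex outside $K$ adjacent to $K$. In particular, no sealed vertex is exposed.
\end{itemize}

\noindent
{\bf Single.} The input is a pinned vertex $\ell_0\in B$, the \emph{base}, with exactly one neighbor $y\in Y$. If $B$ is not completely pinned, pin $y$ to $B$. Otherwise retire $B$, take a compatible state with hole $y$, and pin $y$ to the district of an unpinned neighbor of $y$. That district becomes active. Such a neighbor exists by Lemma~\ref{lem:trap} below. In both cases $y$ is the tip and $\ell_0y$ is tight. The base is no longer exposed.

\medskip\noindent
{\bf Leg.} The input is a \emph{base} $\ell_0$, which is a pinned vertex of $B$ or is $Q$, a vertex $e\in Y$, and an unpinned neighbor $q\notin Y$ of $e$, the \emph{anchor}. The neighbors of $q$ are listed in a specified rotational order as $\dots,p_{-2},p_{-1},p_0=e,p_1,\dots$

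A \emph{leg} consists of a compatible filled state held by $B$, distinct vertices $\ell_1,\dots,\ell_h\in B$ with $h\ge1$, a set $M$, and an index $i\ge0$. Its \emph{members} are $\ell_1,\dots,\ell_h$ and the vertices of $M$. We require the following.
\begin{enumerate}[itemsep=0pt]
\item The members lie in $Y$ and include $p_0,\dots,p_i$.
\item Each $\ell_a$ has an earlier neighbor in $\{\ell_0,\dots,\ell_{a-1}\}$. It also has a later neighbor in $\{\ell_{a+1},\dots,\ell_h\}\cup M$, unless $a=h$ and $M=\emptyset$.
\item Either $M=\emptyset$ and $\ell_h=p_i$, or $M$ is a connected subset of the district of $q$ containing $p_i$. In the second case $\ell_1,\dots,\ell_h$ are the only unpinned vertices of $B$.
\end{enumerate}
Choose a leg with the most members, then with $i$ largest, and then, if possible, with $\ell_h=p_{i+1}$.

If $B$ has an unpinned vertex that is not a member, pin $\ell_1,\dots,\ell_h$ and make $\ell_h$ the tip. Otherwise pin $\ell_1,\dots,\ell_{h-1}$ and retire $B$. In this second outcome, release $\ell_h$ to the district $C$ of $q$, and pin $M\cup\{\ell_h\}$ to $C$. Make $C$ active and, within the same step, apply Seal to $q$ with back neighbor $p_i$.

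In both outcomes, declare all edges among the base and the members tight. In fact,
\begin{itemize}
\item[(L)] afterwards no vertex of $Y$ is adjacent to two elements of $\{\ell_0,\dots,\ell_h\}\cup M$.
\end{itemize}
Indeed, such a vertex is not adjacent to a sealed member. So $B$ could absorb it and insert it in the sequence between the two elements. This would give a leg with more members, where in the second outcome $M\cup\{\ell_h\}$ takes the place of $M$.

\medskip
If $R$ is ever the holder, we start with $R$ active and no pins. Otherwise $R$ never changes and is never adjacent to the hole, and we retire it. We then choose adjacent $y\in Y$ and $q\notin Y$. In a state with hole $y$, we pin $y$ to the district of $q$, make that district active, and apply Seal to $q$.

Each further step is chosen as follows. If the tip is exposed, it is the base. Otherwise any exposed vertex of $B$ is the base. We apply Single if the base has one neighbor in $Y$, and Leg if it has more. If $B$ has no exposed vertex, but $B=R$ and $Q$ has a neighbor in $Y$, we apply Leg with base $Q$. In the remaining case we apply Seal to an unpinned vertex of $B$ next to the pinned part in the maintained filled state.

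Every step pins a new vertex. To obtain a contradiction, it suffices to show that the next step can always be carried out.

\subsection{Pointers and the choice of anchor}

Call a pinned vertex \emph{soft} if it was pinned as a member of a leg, by Single, or as the initial vertex $y$. A soft vertex was in $Y$ just before it was pinned. An exposed vertex other than the tip is \emph{old}.

Every old vertex has at least two tight neighbors, one of them soft. For some $\ell_a$ with $a<h$ this follows from the definition of a leg. Any other old vertex was once an exposed tip, and so became a base. It then acquired a soft tight neighbor that is not adjacent to its earlier tight neighbors. In particular, rim vertices are never old.

An \emph{ear} is an old vertex other than $s$ with exactly two tight neighbors, which are adjacent. Thus an ear is some $\ell_a$ with $a<h$, and it has never been a base.

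Let $u$ be a pinned vertex outside the rims, and let $y\in Y$ be a neighbor. Consider the six lattice neighbors of $u$, including those outside $G$, or its seven neighbors if $u=s$. Deleting $y$ and the two next to $y$ leaves a path with three vertices, or four if $u=s$. This path contains all tight neighbors of $u$. We call its two ends the \emph{flanks}. If a flank $\sigma$ is a tight neighbor, we say that \emph{around $y$, $u$ points to} the common neighbor $t$ of $u$, $\sigma$, and $y$. Note that $t\notin Y$.

To \emph{rotate} around $e\in Y$ is to follow pointers around $e$ in one direction until reaching an unpinned vertex $q$. We then let $p_{-1}$ be the vertex pointing to $q$, so that $p_{-2}$ is a tight neighbor of $p_{-1}$. The inputs $e$ and $q$ of a Leg step are given by the first applicable rule below.

\medskip\noindent
{\bf Rule 1.} If the base is $Q$, walk along the path in (F1) from a goal to the first vertex $e\in Y$. Let $q$ be the preceding vertex, and take $p_{-1}\in Q$.

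\smallskip\noindent
{\bf Rule 2.} A \emph{danger} consists of four consecutive neighbors $c',u',u,c$ of the base with the following properties. The vertex $u'$ is an ear with tight neighbor $c'$, and $u,c\in Y$. The other common neighbor $y$ of $u$ and $u'$ is not in a rim. Some compatible state has $u\in B$ and hole $y$. If there is a danger, take $e=y$ and rotate from $u'$ away from $u$.

\smallskip\noindent
{\bf Rule 3.} If the base is $s$, take $p_{-1}=s$. If a rim vertex outside $Y$ is next to a vertex of $Y$ on the path $w,b,v,b',w'$, take these as $q$ and $e$. If this path misses $Y$, then $x,x'\in Y$, and we take $(e,q)=(x,w)$. Otherwise the rim lies in $Y$. Then $x$ or $x'$, say $x$, is a tight neighbor of $s$, and we take $(e,q)=(b,w)$.

\smallskip\noindent
{\bf Rule 4.} Let $\sigma$ be a tight neighbor of the base. The neighbors of the base in $Y$ are among the three consecutive neighbors $g,z,g'$ opposite $\sigma$. Normally we take $e\in\{g,g'\}\cap Y$ around which the base points, through $\sigma$, to a vertex of $G$, and we rotate. There are two exceptions. In both, $g\in Y$ and the pointer around $g$ leaves $G$.
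\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $g'\in Y$ and $z$ is an ear, take $e=g$ and rotate from $z$ away from the base.
\item If $g'\notin Y$, take $e=z$. If $g'$ is unpinned, take $q=g'$ and $p_{-1}=\ell_0$. Otherwise rotate from $g'$ away from the base.
\end{enumerate}

A leg always exists, namely $(u,y)$ under Rule 2 and $(e)$ under the others. Section~\ref{sec:finish} shows that the rules can be executed, and that they have this property:
\begin{itemize}
\item[(A)] We have $p_{-1}\notin Y$, and $p_{-2}\notin Y$ except possibly under Rule 3. A base in $G$ is adjacent to $q$ only if it is $p_{-1}$. The anchor is in a rim only if the corresponding $s$ is already pinned.
\end{itemize}
The next three lemmas concern any moment of the process, assuming inductively that the earlier steps followed these rules.

\subsection{The hole is never surrounded}

\begin{lem}\label{lem:pointer}
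Let $u$ be a pinned neighbor of $y\in Y$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $u$ points outside $G$ through the flank $\sigma$, then $\sigma$ is a notch. Moreover, $u$ was pinned as a tip with $\sigma$ as its only tight neighbor.
\item If $u$ is old and $y$ is not in a rim, then $u$ points to a vertex of $G$. If moreover $u$ is neither $s$ nor an ear, both its flanks are tight neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The target $t$ lies in $T$ by convexity, so $t\in F$. Suppose $\sigma\in Q$. Then $t\notin Q$ by tightness, so (F3) applies to $u$. By (G), such a vertex is never the hole and never belongs to $R$ while $R$ is the holder. It therefore has no tight edge to $Q$, a contradiction.

Hence $\sigma\in G$, and $\sigma$ is a notch by (F2). A notch is not soft, and a notch with a tight neighbor has at most one neighbor in $Y$. So it is neither a member nor the base of a leg. Since $u$ is not sealed, the edge $u\sigma$ came from a Single or Seal step with tip $u$.

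(b) For $u\ne s$, this follows from (a) and the existence of two tight neighbors. Suppose $s$ has no tight flank. Up to symmetry its tight neighbors are $\{w',b'\}$, with $y=w$, or $\{b',v\}$, with $y=x$. They are adjacent, so $s=\ell_a$ with $a<h$ in some leg.

The members before $s$, together with the base, form a connected set. The members after $s$ form a connected set adjacent to the anchor. Each set contains one of the two tight neighbors. This forces the base or the anchor into the rim. A base in the rim has only one neighbor in $Y$, and an anchor in the rim contradicts (A).
\end{proof}

\begin{lem}\label{lem:mutual}
Suppose two adjacent pinned neighbors of $y\in Y$ have a common tight neighbor $\sigma$. Then neither is an ear, and one of them is an anchor $q$ that is the tip or equals $s$.

Suppose also that $y$ is not in a rim, and that $q$ is old or has at least two neighbors in $Y$. Then each of the two that is old points away from the other, to a vertex of $G$.
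\end{lem}
\begin{proof}
Call the two vertices $u$ and $q$. Choose $q$ to be pinned no earlier than $u$, and to be the pivot if a pivot and a member were pinned in the same step.

Suppose $q$ is soft. Then $u\sigma$ was not tight before $q$ was pinned. It did not become tight in that step, by (L). It did not become tight later, because both $u$ and $q$ would have to be the base of the step that pinned $\sigma$. So $q$ is a pivot, and the last argument shows that $\sigma$ is its back neighbor.

As $u$ is not sealed, it lies in an earlier district. It is exposed, so the tight edge $u\sigma$ came from a leg with $\sigma\in M\cup\{\ell_h\}$. By (S), $q$ is the anchor of that leg, and $\sigma=p_i$.

Under Rule 3, the anchor has at most one neighbor in $Y$ after the step, so it never becomes old. Under the other rules, its remaining neighbors in $Y$ lie among $p_{i+2},\dots,p_3$, or among $p_{i+2},\dots,p_4$ if $q=s$. The next step makes one of these a tight neighbor. So $q$ can become old only if $q=s$.

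If $u$ is the base of the leg, it is not an ear. By (A) we then have $y=p_{-2}$, so Rule 3 was used and the second assertion is vacuous. Otherwise $u=p_{i+1}$ and $y=p_{i+2}$. If $q=s$ is old, then $i=0$ and $p_4$ is a tight neighbor of $s$, so $s$ points away from $u$.

Suppose $u$ is an ear. Its tight neighbors are $p_i$ and an earlier vertex adjacent to $p_i$. Moving $u$ to the end of the sequence gives another leg. If $M=\emptyset$, this increases $i$, and otherwise it achieves $\ell_h=p_{i+1}$. Both contradict the choice of leg. So if $u\ne s$, Lemma~\ref{lem:pointer} shows that $u$ points to vertices of $G$ in both directions.

Finally let $u=s$, with $y$ outside the rim. The members before $s$ connect it to a base outside the rim. Consequently $s$ can fail to point away from $q$ in only one case, up to symmetry: $(p_i,q,y)=(x',x,w)$, and the other tight neighbors of $s$ are $w'$ and possibly $b'$. Move $s$ to the end of the sequence, preceded by $b'$ if that is a member. Since $w'$ is adjacent to $x'$, we get the same contradiction.
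\end{proof}

In particular, if one old vertex points to another and neither is $s$, then the second is an ear pointing in the same direction.

\begin{lem}\label{lem:trap}
Let $y\in Y$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $y$ is not in a rim, no ear points to an ear around $y$.
\item If $y$ is not in a rim and its neighbors in $G$ form a path, no old end of this path points to an ear.
\item The vertex $y$ has an unpinned neighbor in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We first show that a base has at most one danger. Number its neighbors cyclically, with a tight neighbor in position $0$. In a danger, $c'$ is not in position $0$, by Lemma~\ref{lem:mutual}. With six neighbors, $(c',u',u,c)$ must occupy $(1,2,3,4)$ or $(5,4,3,2)$, and these exclude each other. With seven neighbors, two dangers would have their ears in the nonadjacent positions $2$ and $5$. But the ear of a danger at $s$ must be $x$ or $x'$, and these are adjacent.

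Now suppose the ear $u$ points to the ear $u'$ through $\sigma$. By (L), they belong to different legs. The leg of $u'$ is the earlier one, since $u'$ is soft and is adjacent to both ends of $u\sigma$. By Lemma~\ref{lem:mutual}, $u'$ has a tight neighbor $c'$ adjacent to $\sigma$. Hence $\sigma\notin Y$ when $u$ was pinned, and $\sigma$ was the base. The base was not $Q$, because $u'$ was exposed. With $c$ the other tight neighbor of $u$, the vertices $c',u',u,c$ formed a danger. Rule 2 then pinned $y$, a contradiction.

(b) By (a), we may assume that the end $u$ is not an ear. It then points in both directions, once outside $G$. So it was pinned with a notch $\sigma$ as its only tight neighbor. In the notation of Rule 4 we have $y=g$, and the next step had base $u$ and made $g'$ a tight neighbor. We must show that $z$ is not an ear. It was not one at that time, or exception (i) would have pinned $y$. It was not a member of that leg, by (L). Afterwards $z\notin Y$, so it cannot become an ear.

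(c) Suppose all neighbors of $y$ are pinned. All are old except possibly the tip. They form a cycle or a path, since the only exception in $G$ is the sole neighbor of a goal, which is not in $Y$.

\smallskip\noindent
\emph{Case 1: they form a cycle.} A vertex on the boundary of $T$ that is adjacent to the interior hole $y$ has no room for two tight neighbors. This excludes $y\in\{s,x,x'\}$, each of which has at least two such neighbors. So the cycle has length six and avoids $s$. By (a), an ear can point only to the tip. Any other old vertex points in both directions, to the tip or to an ear. Thus every old vertex is within distance two of the tip along the cycle, which is impossible.

\smallskip\noindent
\emph{Case 2: they form a path, and $y$ is not in a rim.} If the path contains $s$, then $s$ is next to an end that cannot be old. Any old end therefore points to the tip, by (b). So each end is the tip or is next to it, and $y$ has degree at most three. It remains to find one end that is not old when the degree is three, and two when it is two. We use (F4).

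In (F4)(i), the specified neighbor could be old only with a tight edge to $Q$. By (F3), the shared frozen neighbor would then lie in $Q$, contradicting tightness.

In (F4)(ii), consider the end $u=(j+1,2)$. Its possible tight neighbors are $(j,2)$, $(j,3)$, and $(j+1,3)$. If $(j,2)$ is frozen, none of these is soft, by (G), so $u$ is not old. Otherwise $(j,2)$ is a goal of degree at most two. By (G) this flank has no tight edge, and $u$ is not soft and hence not an ear. Again $u$ is not old.

In (F4)(iii), the goal $(0,n-1)$ has room for only one tight neighbor. The other end $(1,n-1)$ could be old only as an ear, but it is not soft, by (G).

\smallskip\noindent
\emph{Case 3: $y$ is in a rim.} Rim vertices are not old, so we may assume that $y=b$, that $v$ is the tip with tight neighbor $b'$, and that $w$ and $s$ are old. Then $w$ is an ear with tight neighbor $x$. By Lemma~\ref{lem:mutual}, $sx$ is not tight, so $sb'$ or $sw'$ is. Put $(\sigma,z)=(b',v)$ if $sb'$ is tight, and $(\sigma,z)=(w',b')$ otherwise. Let $\theta$ be the step that made $s\sigma$ tight. After $\theta$ we have $z\notin Y$, and $sz$ is never tight.

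Suppose $z$ was pinned after $\theta$. This happened in a Seal of some district, in which $z$ was a cut vertex. That district contains $\sigma$ and not $s$. So $s\sigma$ joins two districts, and $\sigma$ was sealed at $\theta$. This contradicts (S). Hence $z$ was pinned by the end of $\theta$.

Suppose the tip after $\theta$ was neither $b'$ nor $v$. Then $z=b'$ was no longer exposed, so $v$ was later pinned as a pivot with back neighbor $b'$. Their district does not contain $s$, since $s$ is not sealed. It therefore became active at $\theta$, and $b'$ was sealed then. This also contradicts (S).

So the tip after $\theta$ was $b'$ or $v$, and it is not a tight neighbor of $s$. Thus $\theta$ was a Leg step with this tip as its anchor $q$. By (A) the base was $s$, so $(e,q)$ is $(w',b')$ or $(b',v)$. In the first case the next step pinned $v$. By (L), $w$ was not a member, so $w$ was pinned before $\theta$.

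Take a state with hole $e$ that was compatible before $\theta$. If $q$ lies in the district of $s$, that district can absorb $e$ and release $q$, contrary to $q\notin Y$. Otherwise the district of $q$ avoids $w$, $s$, and $e$. It is then contained in the rim and has fewer than four vertices, a contradiction.
\end{proof}

\subsection{Proof of the Transport Lemma}\label{sec:finish}

Single steps are possible by Lemma~\ref{lem:trap}(c). It remains to justify the four rules.

Rotations take place around vertices outside the rims. Suppose a rotation starts with a pointer into $G$. Every old vertex it reaches points onward into $G$, by Lemmas~\ref{lem:pointer} and~\ref{lem:mutual}. An exposed tip is the base, and the rotation cannot return to the base, by Lemma~\ref{lem:trap}(c). So it ends at an unpinned vertex $q\notin Y$.

Under Rule 1, $q$ is unpinned because no vertex is exposed. Under Rule 2, the ear $u'$ points away from $u$, and into $G$ by Lemma~\ref{lem:pointer}. Under Rule 3, the proposed anchor is not the tip and cannot be old, so it is unpinned. For $(e,q)=(b,w)$ this uses Lemma~\ref{lem:mutual}, since an old $w$ would be an ear with tight neighbor $x$.

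In the exceptions to Rule 4, $\sigma$ is a notch by Lemma~\ref{lem:pointer}, and it has degree three by (G). Write its neighbors as $\ell_0,c,\sigma^+$. The pointer around $g'$ goes to $c\in G$. In exception (i), the flank of $z$ on the side of the base is $g'\in Y$, so $z$ points away from the base.

In exception (ii), we have $g'\in G$, since otherwise (F2) would make $c$ a goal. Also $g'\ne s$, because $g'$ lies beyond the layer of $\ell_0$. Suppose $g'$ is pinned, and hence old. If it is not an ear, both its flanks are tight neighbors. One of them is $c$, which is not soft. So the other is soft, and the pointer away from the base goes into $G$.

It remains to exclude that $g'$ is an ear pointing to the base. Then $c$ was the base of its leg and is a pivot. The back neighbor of $c$ is adjacent to neither $g'$ nor the other tight neighbor of $g'$. So it is $\sigma$ or $\sigma^+$, or it is $v$ in the case $(c,\sigma,\sigma^+)=(s,w,b)$. The base $\ell_0$ has two adjacent neighbors in $Y$, so it has not been a base before and is the tip. When it was pinned, the district of $\sigma$ was active. By (G), that district contains $\sigma$ and $\sigma^+$ but not $c$, which excludes the first two possibilities. In the third, $v$ is sealed, so $b\notin Y$ before the district of $\sigma$ became active. Just before $\ell_0$ was pinned, the pinned part of that district lay in $\{w,b\}$ and contained no soft vertex. This is impossible, since every district after $R$ begins with one.

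Finally we check (A). The conditions on $p_{-1}$ and $p_{-2}$ are immediate. An anchor in a rim comes from Rule 3, or forms a triangle with a tight edge, and every triangle at a rim contains $s$. Under Rule 2, the only common neighbors of $e$ and the base are $u$ and $u'$, so $q$ is not adjacent to the base. Under Rule 4, a base other than $p_{-1}$ is adjacent to $q$ only if the rotation passes through all other neighbors $u_1,u_2,u_3,u_4$ of an interior vertex $e\ne s$. Neither $u_2$ nor $u_3$ is $s$, because $s$ is next to a boundary vertex of $T$ in this cycle. So two consecutive vertices among $u_2,u_3,u_4$ are ears, contradicting Lemma~\ref{lem:trap}(a).

The process therefore pins new vertices forever. This contradiction proves Lemma~\ref{lem:transport}. \qed

\section{Sweep Line Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a partition as in the theorem. Let $Z$ be its district of level $-1$, or any district if it is balanced. It is then a virtual partition with plain corners. By Lemma~\ref{lem:ground}, it suffices to connect it to a ground state in $\Omega_1$.

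Together with the frozen vertices, a filled state is a virtual partition. Two ways of filling the same hole differ by a flip. So all operations in the following sweep are virtual flips.

Let $R$ be the district of $(0,1)$, and set $F=Q=\{(0,1)\}$. Let the holder release an unfrozen non-cut vertex. We then proceed in rounds. In each round we apply the Transport Lemma. If the goal obtained is adjacent to $Q$, we reach a filled state held by $R$ in which $R$ contains that goal. We freeze the goal, add it to $Q$, and let $R$ release an unfrozen vertex.

When $(0,n-2)$ is frozen, we restore the corner $(0,n)$ before this release. If the corner is not plain, then $(0,n-1)$ is a leaf of $R$. We first flip it to the district of $s$, which makes the corner plain, and that district performs the release.

The district $R$ is \emph{finished} when it has $\mu_R$ frozen vertices. We maintain that it then contains two full layers $L_{j-2},L_{j-1}$ and ends with a proper top segment of $L_j$, possibly empty. For the first district this holds because $\mu_R\ge3n-1\ge|L_0|+|L_1|$.

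Call the district just finished $A$. If two or more districts remain, let $R$ be the district of the bottom vertex of $L_j$. If that vertex is the hole, first let an unfinished district absorb it and release another vertex. Freeze the bottom vertex and make it the new root. Until $L_j$ is complete, we are in a stage of kind (b).

In such a stage the hole may reach the goal next to $A$'s segment when that goal is not adjacent to $Q$. Then $A$ absorbs the goal, which is frozen. Next $A$ gives $R$ its lowest vertex in $L_{j-1}$, which stays frozen and is not added to $Q$. Finally $R$ releases an unfrozen vertex. This happens fewer than $|L_{j-1}|$ times. So $A$ remains connected through the top ends of the layers, and $R$ through the bottom ends.

When $L_j$ is complete, $R$ has at most $n-1$ frozen vertices, and the sweep continues with stages of kind (c). Since $\mu_R\ge3n-1$, the district $R$ acquires two more full layers. After the first of these, it acquires each layer from the top. So it finishes in the required form. The last district has at least $3n-1\ge50$ vertices, which guarantees $n-j\ge10$ throughout.

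When only one district remains, give it the hole. All corners are now plain. By the Corner Lemma, we have reached this partition within $\Omega_1$.

For each pair of consecutive districts $A,R$, one recombination move now undoes their exchange. It returns to $A$ the vertices it gave up in $L_{j-1}$, and gives $R$ the vertices that $A$ gained in $L_j$. Sizes are unchanged, and both districts remain connected because $A\supseteq L_{j-2}$ and $R\supseteq L_{j+1}$. The result is a ground state.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slack}]
Apply Theorem~\ref{thm:main} to a partition in $\Omega_d$, using its own sizes as the targets. This connects it, within $\Omega_{d+1}$, to a ground state with the same sizes. Lemma~\ref{lem:ground} completes the proof.
\end{proof}

\section{Nearly Balanced Partitions into Four Districts}

We use the $st$-numbering theorem~\cite{LEC}. For any edge $aa'$ of a $2$-connected graph, the vertices can be ordered from $a$ to $a'$ so that every other vertex has both an earlier and a later neighbor.

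\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Theorem~\ref{thm:main}, we need only consider a partition with two districts $A,B$ of level $+1$ and two of level $-1$. If a non-cut vertex of $A$ or $B$ has a neighbor outside $U=A\cup B$, one flip reduces us to Theorem~\ref{thm:main}. Assume there is no such vertex.

Then $U$ is $2$-connected. Indeed, since $T$ is $2$-connected, every leaf block of $A$ has a non-cut vertex with a neighbor outside $A$, and this neighbor lies in $B$. If $A$ is itself $2$-connected, it has at least two such vertices. So for every $a\in A$, each component of $A-a$ is adjacent to $B$. The same holds with $A$ and $B$ exchanged.

Some face of $T$ has at least two vertices outside $U$, and some face has at most one. Moving between adjacent faces, we find a face with exactly one vertex $t$ in $U$. The neighbors of $t$ in $U$ lie on a path with four vertices, so no three of them are pairwise nonadjacent. Every leaf block of $U-t$ has a non-cut vertex adjacent to $t$. Hence $U-t$ has at most two leaf blocks.

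We can therefore choose neighbors $a,a'$ of $t$ such that $U-t$ with the edge $aa'$ added is $2$-connected. Take an $st$-numbering from $a$ to $a'$. Recombine $A$ and $B$, giving $A$ the vertex $t$ and the first $|A|-1$ vertices of this order, and giving $B$ the rest. Both districts are connected, and $t$ is a non-cut vertex of $A$ with a neighbor outside $U$. Flipping $t$ reduces us to Theorem~\ref{thm:main}.
\end{proof}

\end{document}
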